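# Counting and Finding All Maximal α-gapped Repeats Without Periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A repeat $uvu$ is $\alpha$-gapped if $|uv|\le\alpha|u|$. Gawrychowski, I, Inenaga, Köppl and Manea proved that a word of length $n$ has fewer than $18\alpha n$ maximal $\alpha$-gapped repeats, and that these can be listed in $O(\alpha n)$ time over an integer alphabet. We give short proofs of both statements that use no facts about periodic words. The count follows from the inequality $(b+c)^2\le 2b^2+2c^2$ and a telescoping sum. It gives the better bound $\lceil 8\alpha\rceil n$, which a further calculation lowers to $\lceil 4\alpha\rceil n$. The algorithm needs only a suffix array, longest common prefix queries and radix sort.

## 1 Introduction

Gapped repeats generalize squares by allowing a gap between the two copies of a factor. They model, for instance, interspersed repeats in DNA (see [3, 9]). Kolpakov et al. [14] introduced the *$\alpha$-gapped* repeats, whose copies start at a distance of at most $\alpha$ times their length. They bounded the number of maximal ones by $O(\alpha^2n)$ and noted that it can be $\Omega(\alpha n)$.

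The correct order $O(\alpha n)$ was found by Crochemore, Kolpakov and Kucherov [5] and by Gawrychowski et al. [6]. The latter paper proves the bound $18\alpha n$ and gives an $O(\alpha n)$-time algorithm for integer alphabets. The best previous bound known to us is $3(\pi^2/6+5/2)\alpha n\approx12.43\,\alpha n$, due to I and Köppl [10].

We prove the following for every real $\alpha\ge1$ and every word of length $n$:

- There are fewer than $\lceil8\alpha\rceil n<9\alpha n$ maximal $\alpha$-gapped repeats (Theorem 5).
- Over an integer alphabet, they can be listed in $O(\alpha n)$ time (Theorem 8).

The appendix lowers the first bound to $\lceil4\alpha\rceil n$ and extends the count to palindromes.

The proofs in [5, 6, 10, 14], and their generalization in [12], split the repeats according to how periodic their arms are. The periodic ones are charged to runs, which requires the theorem that the sum of the exponents of all runs is linear (see [2]). The others are mapped to points, and a case analysis of overlapping arms shows that these points lie far apart. The algorithm of [6] has a similar case analysis for runs, and uses different data structures for short and long arms. Our proofs need none of these distinctions. Linearity of the number of runs even becomes a consequence, since every run is a maximal $1$-gapped repeat once the arms may overlap.

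Several of our ingredients have appeared before. Kolpakov, Kucherov and Ochem [13] distribute the contribution of a repetition over its pairs of matching letters, and obtain bounds of order $n\log n$. Scale-dependent weights are used in [5, 10]. Comparing the numbers of close pairs at two distances is a familiar second-moment idea (compare [1]). The step that we believe to be new is to double the distance and the factor length together, so that the sum over all scales telescopes.

Our algorithm samples positions with the standard difference cover construction; see [4, 11, 15], and [7] for covers at geometrically growing scales. The algorithms in [5, 6, 8] use a related sampling with a fixed step of order $\log n$. Skipping consecutive occurrences with the same left context is an idea of Brodal et al. [3].

## 2 Combinatorics on words preliminaries

We fix a word $w$ of length $n\ge1$ and a real number $\alpha\ge1$. A *position* is an integer in $[1,n]$, and $w[i,j]$ stands for $w[i]\cdots w[j]$. For positions $x$ and $y$, possibly equal, $\mathit{LCP}(x,y)$ is the length of the longest common prefix of $w[x,n]$ and $w[y,n]$. Likewise, $\mathit{LCS}(x,y)$ is the length of the longest common suffix of $w[1,x-1]$ and $w[1,y-1]$.

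A *repeat* is a triple $(i,j,\ell)$ with $i<j$, $\ell\ge1$ and $w[i,i+\ell-1]=w[j,j+\ell-1]$. These two occurrences are its *arms*, and $j-i$ is its *period*. The repeat is *$\alpha$-gapped* if $j-i\le\alpha\ell$. It is *maximal* if $\mathit{LCS}(i,j)=0$ and $\mathit{LCP}(i,j)=\ell$, that is, if the arms have no common extension on either side. We write $\mathcal G_\alpha(w)$ for the set of maximal $\alpha$-gapped repeats.

As in [10], the arms may overlap. The repeats $uvu$ of [6] are those with $\ell\le j-i$, so our upper bounds apply to them as well.

A *match* is an ordered pair $(x,y)$ of positions, possibly equal, with $w[x]=w[y]$. The *matches of* a repeat $(i,j,\ell)$ are the pairs $(i+h,j+h)$ with $0\le h<\ell$. The definitions immediately give the following.

**Observation 1.** *The match $(i+h,j+h)$ of a maximal repeat $(i,j,\ell)$ has $\mathit{LCS}$ value $h$ and $\mathit{LCP}$ value $\ell-h$. Every match $(x,y)$ with $x<y$ belongs to exactly one maximal repeat, namely $(x-h,\,y-h,\,h+\mathit{LCP}(x,y))$ with $h=\mathit{LCS}(x,y)$.*

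## 3 Window analysis

A *window of length $d$* is a set $[t,t+d-1]$ of $d$ consecutive integers. Here $t$ ranges over all of $\mathbb Z$, so a window may extend beyond the ends of $w$. Two positions $x,y$ lie together in exactly $\max(0,d-|x-y|)$ windows of length $d$.

For positive integers $m$ and $d$, let $P(m,d)$ be the number of triples $(W,x,y)$ such that $W$ is a window of length $d$ and $x,y\in W$ are positions with $\mathit{LCP}(x,y)\ge m$. We allow $x=y$.

**Lemma 2.** *We have $P(m,d)\le nd^2$ and $P(m,2d)\le4P(m,d)$.*

*Proof.* There are $n$ choices for $x$, then $d$ choices for $W$, and then at most $d$ choices for $y$. This gives the first inequality.

For a word $v$ of length $m$, let $c_v(t)$ be the number of occurrences of $v$ in $w$ that start in $[t,t+d-1]$. Then $P(m,d)=\sum_{v,t}c_v(t)^2$. A window of length $2d$ consists of two windows of length $d$, so

$$P(m,2d)=\sum_{v,t}\bigl(c_v(t)+c_v(t+d)\bigr)^2\le\sum_{v,t}\bigl(2c_v(t)^2+2c_v(t+d)^2\bigr)=4P(m,d).\qquad\blacksquare$$

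We now let the window length grow with the common prefix length.

**Definition 3.** Fix a positive integer $a$, and put $d_k=a2^k$. A match $(x,y)$ has *level* $k$ if $2^k\le\mathit{LCP}(x,y)<2^{k+1}$. Its *weight* is then

$$\frac{\max(0,\;d_k-|x-y|)}{d_k^2}.$$

**Lemma 4.** *The total weight of all matches is at most $n$.*

*Proof.* Put $\Phi_k=P(2^k,d_k)/d_k^2$. The numerator in Definition 3 counts the windows of length $d_k$ that contain $x$ and $y$. Hence the matches of level $k$ have total weight

$$\frac{P(2^k,d_k)-P(2^{k+1},d_k)}{d_k^2}\;\le\;\frac{P(2^k,d_k)}{d_k^2}-\frac{P(2^{k+1},2d_k)}{4d_k^2}\;=\;\Phi_k-\Phi_{k+1},$$

where the inequality is Lemma 2. The sum over all $k\ge0$ is at most $\Phi_0$, and $\Phi_0\le n$ by Lemma 2. $\blacksquare$

## 4 Gapped repeats

It remains to see that each maximal $\alpha$-gapped repeat takes up a fixed amount of the weight.

**Theorem 5.** *For every word $w$ of length $n\ge1$ and every real $\alpha\ge1$, we have $|\mathcal G_\alpha(w)|<\lceil8\alpha\rceil n$. In particular, $|\mathcal G_\alpha(w)|<18\alpha n$.*

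*Proof.* Take $a=\lceil8\alpha\rceil$. Given $(i,j,\ell)\in\mathcal G_\alpha(w)$, choose $k\ge0$ with $2^{k+1}\le\ell+1<2^{k+2}$. The matches of this repeat have the $\mathit{LCP}$ values $1,\dots,\ell$, so exactly $2^k$ of them have level $k$. Since

$$j-i\le\alpha\ell<\alpha2^{k+2}\le d_k/2,$$

each of these weighs more than $1/(2d_k)$. Taken in both orders, $(x,y)$ and $(y,x)$, they weigh more than $2\cdot2^k/(2d_k)=1/a$ in total.

Distinct maximal repeats share no match, by Observation 1. Lemma 4 therefore gives $|\mathcal G_\alpha(w)|<an$. $\blacksquare$

## 5 Algorithms

As in [6], we work on a unit-cost RAM with logarithmic word size, and the letters of $w$ belong to $\{1,\dots,n\}$. Besides radix sort, we use one standard result [9, 11]: the suffix array of such a word, and a structure answering $\mathit{LCP}$ queries in constant time, can be built in $O(n)$ time and space. The same structure for the mirror image of $w$ answers $\mathit{LCS}$ queries.

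By Observation 1, we can thus recover a maximal repeat from any of its matches in constant time. We first single out one match of every repeat in $\mathcal G_\alpha(w)$, and then show how to list these matches.

A *scale* is a number $s\in\{1,2,4,\dots\}$ with $s^2\le n$. Its *samples* are the positions in

$$X_s=\{x\in[1,n]: s\text{ divides }x\}\qquad\text{and}\qquad Y_s=\{y\in[1,n]: (y\bmod s^2)<s\}.$$

We have $|X_s|\le n/s$ and $|Y_s|\le n/s+s\le2n/s$. So all scales together have fewer than $6n$ samples.

Scale $s$ is responsible for the periods in the real interval $I_s$, where

$$I_1=(0,8\alpha]\qquad\text{and}\qquad I_s=(2\alpha s^2,\,8\alpha s^2]\quad\text{for }s=2,4,8,\dots$$

These intervals partition the positive reals. A *candidate* of scale $s$ is a pair $(x,y)\in X_s\times Y_s$ with

$$y-x\in I_s,\qquad\mathit{LCP}(x,y)\ge s^2,\qquad\mathit{LCS}(x,y)<s^2.$$

**Lemma 6.** *Every repeat in $\mathcal G_\alpha(w)$ has exactly one candidate among its matches. The total number of candidates is at most $|\mathcal G_{8\alpha}(w)|$.*

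*Proof.* Let $(i,j,\ell)$ be any maximal repeat. Its period $p$ lies in a unique $I_s$, and its matches can only be candidates of this scale. The two conditions $s\mid i+h$ and $((j+h)\bmod s^2)<s$ are together equivalent to

$$j+h\equiv(p\bmod s)\pmod{s^2}.$$

Exactly one $h\in[0,s^2-1]$ satisfies this. Since the match $(i+h,j+h)$ has $\mathit{LCS}$ value $h$, at most one match of the repeat is a candidate.

If the repeat is $\alpha$-gapped, then $\ell\ge2s^2-1$. This is trivial for $s=1$, and otherwise $\ell\ge p/\alpha>2s^2$. Hence $s$ is a scale, and the above $h$ satisfies $\ell-h\ge s^2$. So $(i+h,j+h)$ is a candidate.

Finally, a candidate of scale $s$ belongs to a maximal repeat with arm length at least $s^2$ and period at most $8\alpha s^2$. That repeat lies in $\mathcal G_{8\alpha}(w)$ and has no other candidate. $\blacksquare$

**Lemma 7.** *The candidates can be listed in $O(n+N)$ time and $O(n)$ working space, where $N$ is their number.*

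*Proof.* With one radix sort, order the samples of all scales by scale, and then by the rank of their suffix in the suffix array. Cut the list of scale $s$ between any two neighbours whose $\mathit{LCP}$ value is less than $s^2$, and call the pieces *groups*. Two distinct samples of scale $s$ are in the same group exactly when their $\mathit{LCP}$ value is at least $s^2$. A second radix sort orders all samples by group, and then by position. All this takes $O(n)$ time.

Consider a group of scale $s$, and let $y_1<\dots<y_r$ be its members in $Y_s$. Let $\mathit{next}(q)$ be the least $q'>q$ with $\mathit{LCS}(y_{q'-1},y_{q'})<s^2$, or $r+1$ if there is none. One pass from right to left computes these values.

We process the members $x\in X_s$ of the group in increasing order. For each $x$, set $q$ to the first index for which $y_q-x$ exceeds the left endpoint of $I_s$, or to $r+1$ if there is none. These starting indices never decrease, so one more pass finds them all. Then, while $q\le r$ and $y_q-x\in I_s$, do the following:

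- If $\mathit{LCS}(x,y_q)<s^2$, report $(x,y_q)$ and increase $q$ by one.
- Otherwise, *jump*: replace $q$ by $\mathit{next}(q)$.

Every reported pair is a candidate. When we jump, $x$ and $y_q$ are preceded by the same factor of length $s^2$. This factor also precedes $y_{q+1},\dots,y_{\mathit{next}(q)-1}$, so no candidate is skipped. It does not precede $y_{\mathit{next}(q)}$, if that position exists, so every jump is followed by a report or by the end of the loop. The loop for $x$ thus takes constant time per reported candidate, plus a constant. $\blacksquare$

**Theorem 8.** *For a word $w$ of length $n$ over an integer alphabet and $\alpha\ge1$, the set $\mathcal G_\alpha(w)$ can be listed in $O(\alpha n)$ time and $O(n)$ working space.*

*Proof.* List the candidates, extend each to its maximal repeat by Observation 1, and output that repeat if it is $\alpha$-gapped. By Lemma 6, every member of $\mathcal G_\alpha(w)$ is output exactly once. By Lemmas 6 and 7, the running time is $O(n+|\mathcal G_{8\alpha}(w)|)$, which is $O(\alpha n)$ by Theorem 5. $\blacksquare$

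To obtain only the repeats of the form $uvu$, discard those with $\ell>j-i$.

## Appendix

The results below are not needed for Theorems 5 and 8.

### A Gapped repeats

The proof of Theorem 5 collects weight from one level only. Using two levels halves the constant.

**Lemma 9.** *Let $\ell\ge1$ be an integer. Suppose that for each integer $m$ with $\ell/4<m\le\ell$ we are given a match $(x,y)$ with $\mathit{LCP}(x,y)=m$ and $|x-y|\le a\ell/4$. Then these matches weigh more than $1/(2a)$ in total.*

*Proof.* For $\ell=1$, the single match weighs at least $3/(4a)$. Otherwise write $\ell=\theta M$, where $M\ge2$ is a power of two and $1\le\theta<2$.

There are more than $(\theta-1)M$ given matches with $M\le m\le\ell$. Their window length is $aM$, so each weighs at least $(4-\theta)/(4aM)$. There are $M/2$ given matches with $M/2\le m<M$. Their window length is $aM/2$, so each weighs at least $(2-\theta)/(aM)$. The total exceeds

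$$\frac{(\theta-1)(4-\theta)}{4a}+\frac{2-\theta}{2a}=\frac{2+(\theta-1)(2-\theta)}{4a}\ge\frac1{2a}.\qquad\blacksquare$$

**Theorem 10.** *We have $|\mathcal G_\alpha(w)|<\lceil4\alpha\rceil n$.*

*Proof.* Take $a=\lceil4\alpha\rceil$. By Observation 1 and Lemma 9, the matches of each repeat in $\mathcal G_\alpha(w)$, taken in both orders, weigh more than $1/a$. Distinct maximal repeats share no match, so Lemma 4 gives the claim. $\blacksquare$

### B Gapped palindromes

A *gapped palindrome* is a triple $(x,y,\ell)$ with $x<y$ and $\ell\ge1$ such that $w[y,y+\ell-1]$ is the mirror image of $w[x-\ell+1,x]$. Its *gap* is $g=y-x-1$, and it is *$\alpha$-gapped* if $\ell+g\le\alpha\ell$. It is *maximal* if neither $(x,y,\ell+1)$ nor $(x+1,y-1,\ell+1)$ is a gapped palindrome.

**Theorem 11.** *The word $w$ has fewer than $4\lceil4\alpha+2\rceil n<16\alpha n+12n$ maximal $\alpha$-gapped palindromes.*

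*Proof.* We replace the $n$ suffixes of $w$ by $2n$ *rays*. For each position $z$, the ray $F_z$ spells $w[z,n]$ and is placed at $z$. The ray $B_z$ spells the mirror image of $w[1,z]$ and is placed at $z+1$.

We read Section 3 with rays instead of positions. Thus $\mathit{LCP}$ refers to the words that the rays spell, while distances and windows refer to their places. The second inequality of Lemma 2 has the same proof, with $c_v(t)$ counting the rays in the window that begin with $v$. The first becomes $P(m,d)\le2n\cdot d\cdot2d$, because each place holds at most two rays. The proof of Lemma 4 then bounds the total weight by $4n$.

Take $a=\lceil4\alpha+2\rceil$. A maximal $\alpha$-gapped palindrome $(x,y,\ell)$ yields the matches $(B_{x-h},F_{y+h})$ for $0\le h<\ell$. Each of them determines the palindrome, by extending inwards and outwards as far as possible. The match with index $h$ has $\mathit{LCP}$ value $m=\ell-h$ and distance $g+2h$. For $m>\ell/4$ we have

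$$g+2h\le(\alpha-1)\ell+\tfrac32\ell\le a\ell/4.$$

By Lemma 9, the matches of the palindrome, taken in both orders, weigh more than $1/a$. So there are fewer than $4an$ such palindromes. $\blacksquare$

Theorem 11 implies the bound $28\alpha n+7n$ of [6]. For palindromes, the bound $7(\pi^2/6+1/2)\alpha n-5n-1$ of [10] remains smaller.
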